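\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newenvironment{proof}{\noindent{\bf Proof:}}{$\Box$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pu}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{{\bf l}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}

\title{Completeness of the word series invariants of resonant polynomial Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a Hamiltonian with $n$ degrees of freedom and $r\geq1$ independent resonances, the normal form theorem of Murua and Sanz-Serna supplies $n-r+1$ formal invariants. We prove that, at an equilibrium with any diagonalizable linear part, these generate all formal invariants for almost every polynomial perturbation of degree $m_0$. Here $m_0$ is the least integer $\geq4$ such that the resonances of order $\leq m_0$ have rank $r$. The conclusion depends only on a finite jet of the Hamiltonian. If there are no cubic resonant terms, the jet of order $m_0$ suffices and no shorter jet does. We also treat polynomial potentials and symplectic maps.
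\end{abstract}

\noindent{\bf Keywords:} Word series, normal forms, resonances, Hamiltonian problems, formal invariants, nonintegrability, finite determinacy.

\section{Introduction}

This paper proves a converse to the normal form theorem of Murua and Sanz-Serna \cite[Theorem 1]{mss}. That theorem brings a perturbed system to normal form by means of universal coefficients, and exhibits vector fields that commute with the result. For a Hamiltonian $H$ with $n$ degrees of freedom and $r\geq1$ independent resonances, it gives $n-r$ formal invariants besides $H$; at an equilibrium they are Gustavson's integrals \cite{gustavson}. The theorem does not say whether there are others. We show that, for every resonance, all formal invariants are power series in these $n-r+1$ as soon as {\em finitely many} Taylor coefficients of $H$ are in general position. The coefficients concerned have degree at most $m_0$, the least integer $\geq4$ such that the resonances of order $\leq m_0$ have rank $r$. In particular, for $r\geq2$ the normal form truncated at degree $m_0$ is almost never integrable, even formally.

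Normal forms with universal coefficients go back to Ecalle's mould calculus \cite{es}. After \cite{mss}, Paul and Sauzin treated general Lie algebras and obtained estimates for the truncated series \cite{ps1}, \cite{ps2}, and the word series approach was extended to other Hopf algebras in \cite{hopf}. These works construct normal forms, whereas our task is to exclude further invariants.

Section 2 recalls the theorem of \cite{mss} and checks that its list of commuting elements is complete at the level of coefficients. This does not settle the question for a given system, whose invariants need not be word series. Section 3 describes the problems under study. Section 4 develops two obstructions to the existence of invariants, one for problems without cubic resonant terms and one for problems that have them. The main result, Theorem~\ref{th:main}, is stated and proved in Section 5, which closes with the discrete case.

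The closest precedents known to us concern particular resonances in three degrees of freedom. Duistermaat \cite{duistermaat} proved the nonintegrability of the $1{:}1{:}2$ normal form. Christov treated the $1{:}2{:}3$ and $1{:}2{:}4$ normal forms \cite{christov1} and the quartic $1{:}2{:}2$ normal form \cite{christov2}; see also the survey \cite{verhulst}. These results give explicit conditions on the coefficients, which ours do not. Zung \cite{zung} remarks, citing Duistermaat's example, that for $r\geq2$ additional formal integrals are in general absent. For fields that are not Hamiltonian, generic centralizers are found in \cite{kwz} for a class of linear parts, and certain doubly resonant normal forms are shown to be nonintegrable in \cite{yagasaki}.

Both obstructions have classical origins. The first is Poincar\'e's argument on secular terms, carried to high order in the manner of Kozlov and Treshchev \cite{kt}. The second is the branching of solutions in complex time, used by Kozlov and Ziglin \cite{kozlov}, \cite{ziglin}. Both require a nearly integrable system, and a normal form is usually not one, since its leading part may already be nonintegrable. We overcome this by embedding the coefficients in the field of Puiseux series.

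Unless otherwise stated, series are formal and scalars are complex.

\section{Word series}

\subsection{The normal form theorem}

We use the notation of \cite{mss}. Let $\W$ be the set of words on a countable alphabet $A$, and let $\star$ be the convolution (concatenation) product of $\C^\W$. Let $\g\subset\C^\W$ be the Lie algebra of Lie series and $\G=\exp_\star\g$. Suppose that the vector fields $g_1,\dots,g_n$ commute and that $[g_j,f_\ell]=\nu_{j,\ell}f_\ell$ for $\ell\in A$. The word series with coefficients $\eta$ is $W_\eta=\sum_w\eta_wf_w$, where $f_\emptyset$ is the identity map and $f_{\ell w}=f_w^\prime f_\ell$.

For $v\in\C^n$ and $w=\ell_1\cdots\ell_l$, put $g^v=\sum_jv_jg_j$, $\nu^v_w=\sum_{i,j}v_j\nu_{j,\ell_i}$ and $(\xi_v\eta)_w=\nu^v_w\eta_w$. Once $v$ is fixed, we call $w$ {\em resonant} if $\nu_w^v=0$. The space $\mathcal{V}(v)$ consists of the vectors $u$ with $\nu_w^u=0$ for all resonant $w$. The fields $g^u+W_\eta$ are represented by the Lie algebra $\overline{\g}=\C^n\times\g$, whose bracket is
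\[
[(v,\beta),(u,\eta)]=(0,\xi_v\eta-\xi_u\beta+[\beta,\eta]).
\]
From now on $\beta$ equals $1$ on the words with one letter and $0$ on all others, so that $W_\beta=\sum_\ell f_\ell$.

\begin{theorem}[Murua and Sanz-Serna \cite{mss}]\label{th:mss}
There are $\kappa\in\G$ and $\widehat\beta\in\g$ such that
\begin{equation}\label{eq:hom}
\widehat\beta\star\kappa=\kappa\star\beta-\xi_v\kappa,\qquad \xi_v\widehat\beta=0.
\end{equation}
The substitution $x=W_\kappa(X)$ turns $g^v+W_\beta$ into $g^v+W_{\widehat\beta}$, and $W_{\widehat\beta}$ commutes with $g^u$ for all $u\in\mathcal{V}(v)$. If the fields $g_j$, $f_\ell$ are Hamiltonian, the substitution is symplectic.
\end{theorem}

\subsection{The elements that commute with the normal form}

\begin{proposition}
The centralizer of $(v,\widehat\beta)$ in $\overline{\g}$ consists exactly of the elements $(u,c\widehat\beta)$ with $u\in\mathcal{V}(v)$, $c\in\C$.
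\end{proposition}
\begin{proof}
These elements clearly commute with $(v,\widehat\beta)$. Conversely, let $\xi_v\eta-\xi_u\widehat\beta+[\widehat\beta,\eta]=0$. Induction on the length shows that $\eta$ vanishes on nonresonant words.

Call a nonempty resonant word minimal if no nonempty proper selection of its letters is resonant. For a minimal $w=\ell_1\cdots\ell_l$, evaluating (\ref{eq:hom}) on the prefixes of $w$ gives $\widehat\beta_w=\prod_{i<l}(\nu^v_{\ell_1\cdots\ell_i})^{-1}\neq0$. Also $[\widehat\beta,\eta]_w=0$, and hence $\nu_w^u=0$. The letters of any resonant word can be grouped into minimal words, so $u\in\mathcal{V}(v)$. Consequently $[\widehat\beta,\eta]=0$.

If no nonempty word is resonant, then $\eta=0$. Otherwise $\widehat\beta\neq0$. Commuting elements of a free Lie algebra are proportional, because its subalgebras are free \cite{reutenauer}. By restricting to finite alphabets we see that the lowest homogeneous part of $\eta$ is $c$ times that of $\widehat\beta$, for some $c$. The same argument applied to $\eta-c\widehat\beta$, which has higher order, shows that this difference vanishes.
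\end{proof}

\section{Perturbed Hamiltonian problems}

\subsection{Preliminaries}\label{ss:prelim}

Let $x=(p,q)\in\C^{2n}$, with bracket $\{E,F\}=\sum_j(E_{p_j}F_{q_j}-E_{q_j}F_{p_j})$ and evolution $\dot F=\{H,F\}$. We consider
\[
H=H_2+B,\qquad H_2=\lambda\cdot J,\qquad J_j=p_jq_j,
\]
where $\lambda\in\C^n$ is arbitrary and $B$ is a power series of order $\geq3$. Any Hamiltonian with a diagonalizable linearization at an equilibrium takes this form after a linear symplectic change of variables. An {\em invariant} is a series $F\in\C[[x]]$ with $\{H,F\}=0$.

The {\em harmonic} of the monomial $p^\alpha q^{\alpha'}$ is $\alpha-\alpha'\in\Z^n$. We write $z^\bk$ for the monomial of least degree with harmonic $\bk$; this degree is $|\bk|=\sum_j|k_j|$. The resonances form the lattice
\[
M=\{\bk\in\Z^n:\ \bk\cdot\lambda=0\},
\]
whose rank we denote by $r$. We assume $r\geq1$, since for $r=0$ the invariants of the normal form are just the series in $J$. A series is {\em resonant} if its harmonics lie in $M$, and $\Pi$ is the projection that deletes the nonresonant monomials.

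Apply Theorem~\ref{th:mss} with $A=\Z^n$ and $v=\lambda$, taking for $g_j$ the field of $J_j$ and for $f_\bk$ the field of the part of $B$ with harmonic $\bk$. Then $\mathcal{V}(\lambda)$ is the annihilator of $M$. The new Hamiltonian is $H_2+N$, where $N$ is a resonant sum of iterated Poisson brackets of the parts of $B$ \cite[Section 5.1]{mss}. Collecting the words of each length gives
\begin{equation}\label{eq:N}
N=N[B]=\Pi B+N^{(2)}(B,B)+N^{(3)}(B,B,B)+\cdots.
\end{equation}
The map $N^{(l)}$ is $l$-linear and does not depend on $B$. It sends homogeneous polynomials of degrees $j_1,\dots,j_l$ to one of degree $2+\sum_i(j_i-2)$. We write $N_j$ for the part of $N$ of degree $j$; it depends only on the terms of $B$ of degree $\leq j$.

Choose $\bk_1,\dots,\bk_r\in M$ in succession, taking $\bk_i$ of least norm among the vectors of $M$ that have norm $\geq3$ and are independent of $\bk_1,\dots,\bk_{i-1}$. Put
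\[
m_i=|\bk_i|,\qquad m_0=\max(4,m_r),\qquad Z_i=z^{\bk_i}+z^{-\bk_i}.
\]
If a monomial of degree $j\geq3$ has harmonic $\bk\neq0$, then one of $\bk$, $2\bk$, $3\bk$ has norm between $3$ and $j$. Thus $m_0$ is the number described in the introduction, and
\begin{equation}\label{eq:filt}
\mbox{for $j<m_i$, the harmonics of $N_j$ lie in the span of $\bk_1,\dots,\bk_{i-1}$.}
\end{equation}
Cubic resonant monomials exist exactly when $m_1=3$. The symplectic exchanges $(p_j,q_j)\mapsto\sqrt{-1}\,(q_j,p_j)$ preserve the form of the $J_j$ and $Z_i$ up to constant factors. In the proofs we may therefore assume that $a=\bk_1$ has nonnegative entries, so that $Z_1=p^a+q^a$.

Complete the $\bk_i$ to a basis $\bk_1,\dots,\bk_n$ of $\C^n$; if $r<n$, take $\bk_{r+1}$ with no zero entry. Define linear functions $y_i$ of $J$ by $J=\sum_iy_i\bk_i$. Then $y_{r+1},\dots,y_n$ span the functions $u\cdot J$, $u\in\mathcal{V}(\lambda)$, which include $H_2$ and commute with all resonant series. We abbreviate $dy_{r+1}\wedge\dots\wedge dy_n$ to $\Upsilon$. The invariants computed in \cite{mss} are $H$ and the linear combinations of
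\[
I_i=y_i\circ W_\kappa^{-1},\qquad r<i\leq n.
\]
We say that {\em the invariants of $H$ are standard} if they all lie in $\C[[H,I_{r+1},\dots,I_n]]$.

The nonresonant part of an invariant of $H_2+N$ is again an invariant. Its lowest homogeneous part commutes with $H_2$ and so vanishes. Hence the invariants of $H$ are standard if and only if
\begin{equation}\label{eq:goal}
F\mbox{ resonant},\quad \{N,F\}=0\quad\Longrightarrow\quad F\in\C[[N,y_{r+1},\dots,y_n]].
\end{equation}

\subsection{A class of perturbations}

The free parameters will range over a space $\cS$ of the following kind.

\begin{assumption}\label{ass}
The vector space $\cS$ is spanned by homogeneous polynomials with degrees between $3$ and $m$. The space $\Pi\cS$ contains $Z_1,\dots,Z_r$ and all quadratic forms in $J$.
\end{assumption}

\begin{example}\em
For $m\geq m_0$, we may take all polynomials with terms of degrees $3,\dots,m$.
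\end{example}

\begin{example}\em
We may keep only the resonant ones, which gives the truncated normal forms. The smallest choice consists of the polynomials $Q(J)+\sum_ic_iZ_i$ with $Q$ a quadratic form.
\end{example}

\begin{example}\em
Consider harmonic oscillators with distinct positive frequencies, coupled by a polynomial potential with terms of degrees $3,\dots,m$, where $m\geq m_0$. The positions may be taken to be multiples of $p_j+q_j$. There are no resonances of norm $1$ or $2$, so $\Pi$ sends $(p_i+q_i)^2(p_j+q_j)^2$ to a nonzero multiple of $J_iJ_j$. For $\bk=\bk_i$, it sends $\prod_j(p_j+q_j)^{|k_j|}$ to $Z_i$. Indeed, a resonant harmonic $\bl\neq\pm\bk$ of this product would express $\bk$ as the sum of the two shorter resonances $(\bk\pm\bl)/2$, contrary to the choice of $\bk_i$. Thus the potentials satisfy Assumption~\ref{ass}.
\end{example}

A subset of $\cS$ is {\em thin} if it is contained in a countable union of algebraic hypersurfaces. A thin set is meagre and has measure zero, and the same holds for its intersection with any real form of $\cS$.

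\section{Two obstructions to the existence of invariants}

In this section $r\geq2$.

\subsection{Series in two parameters}

We work with series $\sum_{l\geq0}b_l\eps^l$ in which each $b_l$ is a Laurent series in some root of $\delta$, with finitely many negative powers. The root and the order of the pole may depend on $l$. The coefficients lie in an algebra of functions without zero divisors, and then the series have no zero divisors either. The {\em leading coefficient} of a nonzero series is found by taking first the lowest power of $\eps$ and then the lowest power of $\delta$.

A series is {\em small} if $b_0$ contains only positive powers of $\delta$. Let $R$ be small. In an expression that is $j$-linear in $R$, the coefficient of $\eps^l$ involves at most $l$ factors other than the $\eps^0$ term of $R$. Its order in $\delta$ therefore tends to infinity with $j$. Hence a sum over $j$ of $j$-linear expressions in $R$ is well defined, coefficient by coefficient. Such a sum is also defined when $R$ is a power series without constant term in some other parameters.

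\subsection{Secular terms}\label{ss:secular}

We use $(J,p)$ as variables, so that resonant polynomials become finite sums of terms $f(J)p^\bk$, $\bk\in M$. The bracket is
\[
\{fp^\bk,gp^\bl\}=(f\,\bk\cdot\nabla g-g\,\bl\cdot\nabla f)\,p^{\bk+\bl}.
\]
Put
\[
\sigma=y_1+\dots+y_r,\qquad Q_0=\tfrac12(\sigma^2+y_2^2+\dots+y_r^2).
\]
Consider $Q_0+R$, where $R$ is small and its coefficients are finite sums of terms $f(J)p^\bk$ with $f$ polynomial and $\bk\in M$. Fix
\begin{equation}\label{eq:k}
\bk=j\bk_1+\bk_i,\qquad j\geq0,\quad 2\leq i\leq r,
\end{equation}
and let $\Lambda_\bk$ be the hyperplane on which $\bk\cdot\nabla Q_0=(j+1)\sigma+y_i$ vanishes. We now allow the functions $f(J)$ to be rational, with no pole along $\Lambda_\bk$. Since $Q_0$ is nondegenerate on the span of $M$, division by $\bl\cdot\nabla Q_0$ is then possible for each $\bl\in M$ that is not a rational multiple of $\bk$.

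We remove those harmonics by the usual Lie transformation
\[
\Psi=\cdots\exp(\ad_{\chi_2})\exp(\ad_{\chi_1}).
\]
Here $\chi_l$ is $l$-linear in $R$. It contains $-fp^\bl/(\bl\cdot\nabla Q_0)$ for each unwanted $l$-linear term $fp^\bl$ left by the previous steps. All harmonics of $E=\Psi(Q_0+R)$ are multiples of $\bk$, and $\Psi$ fixes $y_{r+1},\dots,y_n$.

On series with such harmonics define $\partial=\bk\cdot\nabla_J$ and $\partial'(fp^{t\bk})=tfp^{t\bk}$. As $\partial^2Q_0=(j+1)^2+1\neq0$, iteration gives a unique small $\theta(J,p)$, $J\in\Lambda_\bk$, with $(\partial E)(J+\theta\bk,p)=0$. We define the {\em secular term} by
\[
\Sigma_\bk(R)=(\partial'E)(J+\theta\bk,p),\qquad J\in\Lambda_\bk.
\]
It is a sum of multilinear expressions in $R$.

\begin{proposition}\label{prop:secular}
Assume that $\Sigma_\bk(R)\neq0$ for all the vectors (\ref{eq:k}). Let $F$ be a series with coefficients of the same kind as those of $R$, such that $\{Q_0+R,F\}=0$. Then $dF\wedge d(Q_0+R)\wedge\Upsilon=0$.
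\end{proposition}
\begin{proof}
Suppose that this form is not zero, and let $\Omega$ be its leading coefficient. Fix $\bk$ as in (\ref{eq:k}). Since the $\chi_l$ are small, $\Omega$ is also the leading coefficient of $d(\Psi F)\wedge dE\wedge\Upsilon$.

The part of $\Psi F$ whose harmonics are not multiples of $\bk$ commutes with $E$. If it were nonzero, its leading coefficient would commute with $Q_0$, which is impossible. So $\Omega$ depends on $p$ only through rational powers of $p^\bk$ and through $d\log p^\bk$. This holds for two independent vectors $\bk$. Therefore $\Omega$ is a polynomial form of degree $n-r+2$ in the variables $J$ alone.

The relation $\{E,\Psi F\}=0$ reads $\partial'E\,\partial(\Psi F)=\partial E\,\partial'(\Psi F)$. Substituting $J+\theta\bk$, $J\in\Lambda_\bk$, and using $\Sigma_\bk(R)\neq0$, we find that $\partial(\Psi F)$ vanishes there. So do $\partial E$ and $\partial y_{r+1},\dots,\partial y_n$. On passing to leading coefficients, we see that the contraction of $\Omega$ with $\bk$ is zero at every point of $\Lambda_\bk$.

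Now take integers $j_2,\dots,j_r\geq0$ and a point where $y_i=-(j_i+1)\sigma$ for $2\leq i\leq r$. There $\Omega$ is annihilated by $r-1$ independent vectors. It thus descends to a space of dimension $n-r+1$, and must vanish. Such points are Zariski dense in $\C^n$, so $\Omega=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:secular}
Let $\bk$ be as in (\ref{eq:k}) and
\[
R=c_1(b_1p^{\bk_1}+b_1'p^{-\bk_1})+c\,(bp^{\bk_i}+b'p^{-\bk_i}),
\]
with parameters $c_1,c$ and constants $b_1,b_1',b,b'$, where $b_1b\neq0$. Then the coefficient of $c_1^jc$ in $\Sigma_\bk(R)$ is not zero.
\end{lemma}
\begin{proof}
All terms of $\partial'E$ have degree $\geq j+1$ in $(c_1,c)$, so the shift $\theta$ does not affect this coefficient. We compute its part with harmonic $\bk$. Only $p^{\bk_1}$ and $p^{\bk_i}$ contribute to it, and we may take $b_1=b=1$, $b_1'=b'=0$.

Put $u=c_1p^{\bk_1}$ and let $\Psi_0$ be the value of $\Psi$ at $c=0$. Its generators are functions of $\sigma$ and $u$. Hence it fixes $y_2,\dots,y_r$ and $p^{\bk_i-\bk_1}$, and $\Psi_0(Q_0+u)=Q_0$. Since $\{Q_0+u,\sigma\}=u$, the series $\phi=\Psi_0\sigma=\sigma+O(u)$ satisfies
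\[
\Psi_0u=-\sigma u\,\frac{\partial\phi}{\partial u}=\tfrac12(\sigma^2-\phi^2).
\]
Together with $\Psi_0u=u+O(u^2)$, this gives $\phi=\sigma(2\sigma^2-u)/(2\sigma^2+u)$, and so
\[
\Psi_0p^{\bk_i}=p^{\bk_i}\Big(1+\frac{u}{2\sigma^2}\Big)^{-2}.
\]
The coefficient of $c$ in $E$ has the form $\Psi_0p^{\bk_i}+\{\chi,Q_0\}$. The part of $\{\chi,Q_0\}$ with harmonic $\bk$ vanishes on $\Lambda_\bk$. The term sought is therefore $(j+1)(-2\sigma^2)^{-j}p^\bk\neq0$.
\end{proof}

\subsection{Loops in complex time}

Let $\varphi_t$ be the flow of a polynomial Hamiltonian $h$, and let $U\subset\C^{2n}$ be a ball. A closed path $\gamma$ in the $t$-plane, based at $0$, is a {\em returning loop} if for each $x\in U$ the solution $\varphi_t(x)$ can be continued along $\gamma$ and ends at $x$.

Let $R$ be small, with polynomial coefficients, and put $R_t=R\circ\varphi_t$ on $U$. Solve $\dot\Theta=-\ad_{R_t}\Theta$, $\Theta(0)=1$, by iterated integrals along $\gamma$, and call the final value $\Theta_\gamma$. The logarithm of this series is a series of integrals of iterated commutators \cite{magnus}. Thus $\log\Theta_\gamma=-\ad_{L_\gamma}$, where
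\begin{equation}\label{eq:L}
L_\gamma=L_\gamma(R)=\oint_\gamma R_t\,dt+\cdots
\end{equation}
is a sum of multilinear expressions in $R$ with coefficients holomorphic in $U$. If $R$ depends linearly on finitely many parameters, variation of constants shows that $\Theta_\gamma^{-1}$ is the Taylor expansion, in those parameters, of composition with the flow of $h+R$ along $\gamma$.

\begin{proposition}\label{prop:loops}
Let $h$ and $R$ be resonant. Suppose that, for some returning loops $\gamma_1,\dots,\gamma_{2r-2}$,
\[
\Delta(R)=dL_{\gamma_1}\wedge\dots\wedge dL_{\gamma_{2r-2}}\wedge d(h+R)\wedge\Upsilon\neq0.
\]
If $F$ is a series with resonant polynomial coefficients and $\{h+R,F\}=0$, then $dF\wedge d(h+R)\wedge\Upsilon=0$.
\end{proposition}
\begin{proof}
The series $F_t=F\circ\varphi_t$ satisfies $\dot F_t=\{h,F\}\circ\varphi_t=-\{R_t,F_t\}$. For a returning loop this gives $\Theta_\gamma F=F$, whence $\{L_\gamma,F\}=0$. So the Hamiltonian field of $F$ is annihilated by the $n+r-1$ independent one-forms whose product is $\Delta(R)$. The same applies to the fields of $h+R,y_{r+1},\dots,y_n$. Over the field of fractions of our series, these $n-r+2$ vector fields lie in a space of dimension $n-r+1$, and are therefore dependent.
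\end{proof}

\begin{lemma}\label{lem:loops}
Let $m_1=3$ and $h=p^a+q^a$. Let $\mathcal{Q}$ be the space of quadratic forms in $y_1,\dots,y_n$ without a term in $y_1^2$. There are a ball $U$ and returning loops for which $\Delta(Q+\sum_{i=2}^r\tau_iZ_i)$ is a nonzero power series in $Q\in\mathcal{Q}$ and $\tau$.
\end{lemma}
\begin{proof}
{\em The flow for $\tau=0$.} The Hamiltonian $G=h+Q$ conserves $y_2,\dots,y_n$, and $s=y_1$ obeys
\[
\dot s=p^a-q^a,\qquad \dot s^2=(G-Q)^2-4J^a.
\]
For fixed values of $G,y_2,\dots,y_n$, the last expression is a cubic in $s$. Take a point with nonzero coordinates at which, for $Q=0$, the cubic has simple roots and $\dot s\neq0$. For $x$ in a small ball $U$ around it and $Q$ near $0$, $s(t)$ is a nonconstant affine function of a Weierstrass function $\wp(t-t_0)$.

We have $2p^a=G-Q+\dot s$ and $2q^a=G-Q-\dot s$, so
\[
\frac{\dot p_j}{p_j}=-\frac{a_jq^a}{J_j}-\frac{\partial Q}{\partial J_j},\qquad
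\frac{\dot q_j}{q_j}=\frac{a_jp^a}{J_j}+\frac{\partial Q}{\partial J_j}
\]
are elliptic functions. The solution can be continued along any path that avoids their poles. If $a_j>0$, the first term in each right-hand side is $\dot s/(2s)+O(1)=-1/(t-t_0)+O(1)$ near $t_0$. The second term is affine in $s$ and has no residue. Hence the solution is single valued around $t_0$. For $Q=0$, the functions $p_j,q_j$ have simple poles at $t_0$ if $a_j>0$, and are constant otherwise.

Let $\gamma^0$ go from $0$ to a point near $t_0$, circle $t_0$ once, and return the way it came. Fix a path from $0$ to a period $\omega\neq0$ of $s$. Continuation along this path multiplies $z^{\pm\bk_i}$ by $\zeta_i^{\pm1}$, where $\zeta_i$ depends only on $Q$ and the values of $G,y_2,\dots,y_n$. Let $\gamma^j$ follow $j$ successive translates of the path, then $\gamma^0+j\omega$, and then retrace its way to $0$. We use $0\leq j<4(r-1)$. After shrinking the neighbourhoods, these paths may be kept fixed as $x$ and $Q$ vary, and they are returning loops for $G$.

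The flow of $G+\sum\tau_iZ_i$ along $\gamma^j$ is thus the identity at $\tau=0$. By (\ref{eq:L}) applied to $G$ in place of $h$, we have, up to an additive constant,
\begin{equation}\label{eq:prony}
L_{\gamma^j}=\sum_{i=2}^r\tau_i\big(\zeta_i^{\,j}w_i^++\zeta_i^{-j}w_i^-\big)+O(\tau^2),\qquad
w_i^\pm=\oint_{\gamma^0}z^{\pm\bk_i}\,dt.
\end{equation}
Here the integrals are taken along the flow of $G$ and expanded in powers of $Q$.

{\em The function $w_i^+$ of $(x,Q)$ is not identically zero.} Suppose first that $z^{\bk_i}$ contains some $p_j$ or $q_j$ with $a_j>0$. Then for $Q=0$ it has a pole at $t_0$. The choice $Q=\mu y_i^2/2$ multiplies it by $\exp(-\mu y_it)$. Its residue becomes $\exp(-\mu y_it_0)$ times a nonzero polynomial in $\mu y_i$.

In the remaining case $z^{\bk_i}$ commutes with $h$, and we take $Q=\mu y_1y_i$. Then $z^{\bk_i}$ evolves by the factor $\exp(-\mu\int_0^ts)$. A primitive of $s$ has a simple pole at $t_0$, so $\partial w_i^+/\partial\mu\neq0$ at $\mu=0$.

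{\em The functions $\zeta_2,\dots,\zeta_r,G,y_{r+1},\dots,y_n$ are independent for general $Q$.} Take $Q=\mu Q_1$ with $Q_1=(y_2^2+\dots+y_r^2)/2$. Then $h$ is conserved, $\omega$ does not depend on $\mu$, and
\[
\log\zeta_i=\log\zeta_i|_{\mu=0}-\mu\,\omega y_i,\qquad G=h+\mu Q_1.
\]
The Jacobian of $(\log\zeta_2,\dots,\log\zeta_r,G)$ with respect to $(h,y_2,\dots,y_r)$ is a polynomial in $\mu$. Its coefficient of $\mu^r$ is $\pm2\omega^{r-2}Q_1\,\partial\omega/\partial h$. Rescaling $s$ by $h^{2/3}$ in $\dot s^2=h^2-4J^a$ shows that the continuation of $\omega$ along a ray to $h=\infty$ is $O(|h|^{-1/3})$. So $\partial\omega/\partial h\not\equiv0$, as required.

{\em Conclusion.} By analyticity there is a point $(x,Q)$ where all $w_i^+\neq0$, the differentials of $\zeta_2,\dots,\zeta_r,G,y_{r+1},\dots,y_n$ are independent, and the $2r-2$ numbers $\zeta_i^{\pm1}$ are distinct. For $2\leq l\leq r$, the function $y_l$ commutes with those $n$ functions and with $w_i^+$, $i\neq l$, while $\{y_l,w_l^+\}=-w_l^+$. Hence adjoining the $dw_i^+$ gives $n+r-1$ independent differentials.

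The sequences $\zeta_i^{\pm j}$ and $j\zeta_i^{\pm j}$, $0\leq j<4(r-1)$, form an invertible confluent Vandermonde matrix. If all $\tau_i\neq0$, the span of the differentials of the sums in (\ref{eq:prony}) therefore contains every $dw_i^+$ and every $d\zeta_i$. So for some $2r-2$ of the loops $\gamma^j$, the part of $\Delta$ of degree $2r-2$ in $\tau$ is the Taylor series of a nonzero holomorphic form.
\end{proof}

\section{Completeness of the invariants}

\subsection{The main result}

\begin{theorem}\label{th:main}
Let $\lambda\in\C^n$ have $r\geq1$ independent resonances, let $\cS$ satisfy Assumption~\ref{ass}, and let $T$ be a series of order $>m$. There are a thin set $\mathcal{E}\subset\cS$ and an integer $m'\geq m$ with the following property. For every $P\in\cS\setminus\mathcal{E}$ and every series $T'$ of order $>m'$, the algebra of formal invariants of
\[
H=H_2+P+T+T'
\]
is exactly $\C[[H,I_{r+1},\dots,I_n]]$. If there are no cubic resonant monomials, one may take $m'=m$.
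\end{theorem}

With $T=T'=0$ and $m=m_0$, the theorem applies to the polynomial Hamiltonians, truncated normal forms and potentials of Examples 1--3.

\begin{corollary}\label{cor}
For each resonant $\lambda$ there is an integer $m'$ such that, outside a thin set of jets of order $m'$ with quadratic part $H_2$, every Hamiltonian with the given jet has standard invariants. If there are no cubic resonant monomials, $m'=m_0$ serves and is the least such integer.
\end{corollary}

\begin{remark}\label{rem:sharp}\em
The degree $m_0$ cannot be lowered for any $\lambda$ with $m_r\geq4$. Let $m<m_r$. By (\ref{eq:filt}), a normal form truncated at degree $m$ commutes with $y_r$. This function is not a series in $N,y_{r+1},\dots,y_n$, as one sees from the quadratic terms. Moreover, every jet of order $m$ is the jet of a Hamiltonian that is symplectically equivalent to such a truncated normal form.

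When $m_r=3$, the quartic terms cannot in general be omitted. For $\lambda=(1,2,\sqrt2,2\sqrt2)$, the cubic part of the normal form is a sum of two cubics in disjoint variables, and each is an invariant of the truncation.
\end{remark}

The next three subsections contain the proofs. In them $N=N[P+T+T']$.

\subsection{Two reductions}

The first reduction shows that functional dependence is enough. The argument is a standard one for composite functions; cf.\ \cite{malgrange}.

\begin{lemma}\label{lem:comp}
For $P$ outside a proper algebraic subset of $\cS$, which does not depend on $T$ or $T'$, every $F\in\C[[x]]$ with
\begin{equation}\label{eq:dep}
dF\wedge dN\wedge\Upsilon=0
\end{equation}
lies in $\C[[N,y_{r+1},\dots,y_n]]$. Furthermore $dN\wedge\Upsilon\neq0$.
\end{lemma}
\begin{proof}
Choose $j$ with $a_j>0$. We first show that $\{N,J_j\}$ and $\{N,p^a\}$ are coprime. By (\ref{eq:filt}), their terms of lowest possible degree are $\{N_{m_1},J_j\}$ and $\{N_{\min(m_1,4)},p^a\}$. It suffices that these two homogeneous polynomials be coprime, which is a Zariski open condition on $P$.

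As $N[tP]/t\to\Pi P$ when $t\to0$, we may test the condition on an element of $\Pi\cS$. Take $Z_1$ if $m_1\leq4$, and $J_j^2+Z_1$ otherwise. The first polynomial is then $a_j(p^a-q^a)$. The second is nonzero and has a single harmonic, so each of its factors has a single harmonic. A common factor would divide both $p^a$ and $q^a$, and is therefore constant. In particular $\{N,J_j\}\neq0$, so $dN\wedge\Upsilon\neq0$.

Write $f=(f_0,\dots,f_{n-r})=(N,y_{r+1},\dots,y_n)$. If (\ref{eq:dep}) holds, then $dF=\sum_i(D_iF)\,df_i$, with unique coefficients in the field of fractions of $\C[[x]]$. For resonant $E$ we have $\{F,E\}=(D_0F)\{N,E\}$, so coprimality gives $D_0F\in\C[[x]]$. The remaining part of $dF$ has the form $\sum_lb_l\,dJ_l$ with $b_lp_l,\,b_lq_l\in\C[[x]]$. Hence the $b_l$, and with them all the $D_iF$, are power series.

From $d^2F=0$ it follows that each $D_iF$ again satisfies (\ref{eq:dep}) and that the $D_i$ commute. Put $F^*=F-\sum_\alpha (D^\alpha F)(0)f^\alpha/\alpha!$. All the series $D^\alpha F^*$ vanish at the origin. A nonzero one of least order would contradict $d(D^\alpha F^*)=\sum_i(D_iD^\alpha F^*)\,df_i$. Thus $F^*=0$.
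\end{proof}

In view of (\ref{eq:goal}), it remains to prove (\ref{eq:dep}) for each resonant $F$ with $\{N,F\}=0$. If $r=1$, this holds because $F$ commutes with the $n$ independent commuting series $N,y_2,\dots,y_n$. We assume $r\geq2$ from now on.

The second reduction changes the field of scalars. Fix a homogeneous basis of $\cS$. Let $\K\subset\C$ be a countable field containing the coefficients of that basis, of $T$, and of the maps $N^{(l)}$ on monomials. We define $\mathcal{E}$ as the union of the set excluded in Lemma~\ref{lem:comp} and the set of $P$ whose coordinates are algebraically dependent over $\K$. It is thin.

Let $\Pu$ be the field of complex Puiseux series in $\delta$. Let $P\notin\mathcal{E}$, and let $P(\delta)\in\cS[\delta]$ be any polynomial curve such that the coordinates of $P(1)$ are algebraically independent over $\K$. Then $P\mapsto P(\delta)$ defines an embedding over $\K$ of the field generated by the coordinates of $P$ into $\Pu$. The field $\Pu$ is algebraically closed and has uncountable transcendence degree over $\K$. So the embedding extends to a countable field that also contains the coefficients of $T'$ and $F$.

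The embedding respects (\ref{eq:N}) and the relation $\{N,F\}=0$, and it does not affect whether (\ref{eq:dep}) holds. {\em We may therefore replace $P$ by a curve $P(\delta)$ of our choice, provided that $T'$ and $F$ are allowed arbitrary coefficients in $\Pu$.} We have no control over the poles of those coefficients. This is the reason for the second parameter $\eps$, which will scale $x$.

\subsection{Problems without cubic resonant terms}\label{ss:nocubic}

Assume $m_1\geq4$. Then $\lambda\neq0$, so $r<n$. We take $m'=m$ and absorb $T$ into $T'$. Choose a quartic $P^0\in\cS$ with $\Pi P^0=Q_0$, and put
\[
P(\delta)=\delta^3(P^0+\delta^2S),\qquad S=\delta P^1,
\]
where $P^1\in\cS$ will be chosen at the end. Divide $N$ by $\delta^3$. By (\ref{eq:N}), up to degree $m$ we now have
\begin{equation}\label{eq:low}
N=Q_0+\delta^2\Pi S+O(\delta^3),
\end{equation}
with coefficients that are polynomials in $\delta$ and $S$ and do not depend on $T'$.

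Replacing $x$ by $\eps^2x$ and dividing by $\eps^8$ turns $N$ into
\[
\sum_{j\geq4}\eps^{2(j-4)}N_j=\overline N(J)+\widetilde N(J,p),
\]
where $\overline N$ collects the terms with harmonic $0$. The difference $\overline N-Q_0$ is small. The form $Q_0$ is nondegenerate in $y_1,\dots,y_r$, and its gradient vanishes at $\bk_{r+1}$. Iteration therefore gives a point $J^*=\bk_{r+1}+\sum_{i\leq r}e_i\bk_i$, with small scalar series $e_i$, at which $\partial\overline N/\partial y_i=0$ for $i\leq r$.

We magnify a neighbourhood of this point through the substitution
\begin{equation}\label{eq:zoom}
J\mapsto J^*+\eta J,\qquad \eta=\delta\eps^{m_1-4},
\end{equation}
which changes the bracket only by a constant factor. Define $R$ by
\[
\eta^2(Q_0+R)=\overline N(J^*+\eta J)-\overline N(J^*)-\eta\nabla\overline N(J^*)\cdot J+\widetilde N(J^*+\eta J,p).
\]
By (\ref{eq:filt}) and (\ref{eq:low}), $R$ is small. The linear term that has been subtracted is a combination of $y_{r+1},\dots,y_n$. So the series obtained from $F(\eps^2x)$ by (\ref{eq:zoom}) commutes with $Q_0+R$.

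We claim that $P^1$ can be chosen so that, whatever $T'$ may be, all the secular terms of $R$ are nonzero. Fix $\bk=j\bk_1+\bk_i$ as in (\ref{eq:k}) and put $l=2(m_i-m_1)$. Let $R'$ be the part of $R$ whose harmonics lie outside the span of $\bk_1,\dots,\bk_{i-1}$. By (\ref{eq:filt}), $R'=O(\eps^l)$. The nonzero multiples of $\bk$ lie outside that span, so each multilinear term of $\Sigma_\bk(R)$ has at least one argument taken from $R'$.

It follows that the coefficient of $\eps^l$ in $\Sigma_\bk(R)$ is determined by the coefficient of $\eps^0$ in $R$ and that of $\eps^l$ in $R'$. These two depend only on $N_4$, $N_{m_1}$ and $N_{m_i}$. By (\ref{eq:low}), they are power series in $(\delta,S)$ without constant term, and they do not involve $T'$.

Regard $S$ for the moment as an independent variable. Set $\delta=0$, and let $S$ range over a plane in $\cS$ on which $\Pi S=c_1Z_1+cZ_i$. The two coefficients then agree with those of
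\[
(c_1Z_1+c\,\eps^lZ_i)\big|_{J=\bk_{r+1}}.
\]
Since $\bk_{r+1}$ has no zero entry, Lemma~\ref{lem:secular} applies. Thus the coefficient of $\eps^l$ in $\Sigma_\bk(R)$ is a nonzero power series in $(\delta,S)$. It stays nonzero after the substitution $S=\delta P^1$, unless $P^1$ lies in an algebraic hypersurface. We choose $P^1$ outside these countably many hypersurfaces and such that the coordinates of $P(1)$ are algebraically independent over $\K$. This proves the claim.

By Proposition~\ref{prop:secular}, the form in (\ref{eq:dep}) vanishes after the scaling and the substitution (\ref{eq:zoom}). Both operations are injective. To see this for (\ref{eq:zoom}), suppose that it annihilates a nonzero series $\sum_l\eps^lf_l(J,p)$, where the $f_l$ are polynomials in $J$ and $p^{\pm1}$ over $\Pu$. Then all the $J$-derivatives of this series vanish at $J^*$. So those of the first nonzero $f_l$ vanish at $J^*|_{\eps=0}$, which is impossible. Hence (\ref{eq:dep}) holds.

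\subsection{Problems with cubic resonant terms}

Assume $m_1=3$. Choose a cubic $P^0\in\cS$ with $\Pi P^0=h=p^a+q^a$, and put $P(\delta)=P^0+\delta P^1$. Let $P^1_j$ be the part of $P^1$ of degree $j$.

Suppose first that $T'=0$. The rule for the degrees in (\ref{eq:N}) gives
\[
\eps^{-3}N(\eps x)=\eps^{-1}N\big[\eps\,(P^0+S+\eps^{-3}T(\eps x))\big]=h+R,\qquad
S=\delta\sum_j\eps^{j-3}P^1_j.
\]
If $S\in\cS$ is regarded as an independent variable, then $R=\Pi S+O(\eps)$ is a power series in $(S,\eps)$, and so is $\Delta(R)$. We use the loops of Lemma~\ref{lem:loops}. By that lemma and Assumption~\ref{ass}, $\Delta(R)$ is nonzero already at $\eps=0$.

The substitution for $S$ sends distinct monomials in $(S,\eps)$ to distinct monomials in $(P^1,\delta,\eps)$. After it has been made, the coefficient of some $\delta^e\eps^l$ in $\Delta(R)$ is therefore a nonzero polynomial in $P^1$. Choose $P^1$ such that this coefficient does not vanish and the coordinates of $P(1)$ are algebraically independent over $\K$. Put
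\[
m'=\max(m,l+3).
\]

Now let $T'$ be any series of order $>m'$ with coefficients in $\Pu$. It changes $R$ by $O(\eps^{l+1})$. So $R$ is still small and $\Delta(R)$ is still nonzero. Proposition~\ref{prop:loops}, applied to $F(\eps x)$, gives (\ref{eq:dep}). The proof of Theorem~\ref{th:main} is complete. $\Box$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor}:} If $r=1$ or $m_1\geq4$, the proof above gives $m'=m$, and we use Example 1 with $m=m_0$. Minimality for $m_1\geq4$ follows from Remark~\ref{rem:sharp}. In the remaining case, let $m'$ be the integer just found for that example and $T=0$. The coefficient of $\delta^e\eps^l$ remains a nonzero polynomial when $P^1$ ranges over all polynomials with terms of degrees $3,\dots,m'$. So the same $m'$ serves for this larger space. $\Box$

\begin{remark}\em
When cubic resonant terms are present, we have shown that generic coefficients up to degree $m_0$ suffice for each {\em fixed} choice of the higher terms. We do not know whether the exceptional set can then be made independent of those terms, that is, whether $m'=m_0$ always serves. Nor do we know whether the thin set may be replaced by a proper algebraic subset.
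\end{remark}

\subsection{Symplectic maps}

Let $\Phi$ be the time-one flow of $B$ followed by that of $H_2$. Its invariants are the series $F$ with $F\circ\Phi=F$. The resonance lattice is now
\[
M=\{\bk\in\Z^n:\ e^{\bk\cdot\lambda}=1\},
\]
and we use it to define $r$, $\Pi$, $\bk_i$, $y_i$ and Assumption~\ref{ass}.

By \cite[Theorem 4]{mss}, a symplectic word series $W_\kappa$ conjugates $\Phi$ to the composition of the time-one flow of $H_2$ with a word series $W_{\widehat\eta}$. Here $\widehat\eta\in\G$ vanishes on the words with $\exp\nu^\lambda_w\neq1$, and it equals $1$ on the letters in $M$. Taking the logarithm of $\widehat\eta$, we see that $W_{\widehat\eta}$ is the time-one flow of a resonant Hamiltonian $N$ of the form (\ref{eq:N}).

\begin{theorem}
Assume that $r\geq1$, and that $r<n$ or $m_1=3$. Then Theorem~\ref{th:main} holds for the maps $\Phi$ with $B=P+T+T'$, the algebra of invariants being
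\[
\C[[N\circ W_\kappa^{-1},I_{r+1},\dots,I_n]].
\]
\end{theorem}
\begin{proof}
Let $F$ be an invariant of the normalized map. Its nonresonant part is also invariant. The lowest terms of that part are fixed by the linear part of the map, and so vanish. Thus $F$ is resonant and $\exp(\ad_N)F=F$, which is equivalent to $\{N,F\}=0$. Conversely, every resonant $F$ with $\{N,F\}=0$ is invariant.

The assertion is therefore (\ref{eq:goal}). Its proof used only the expansion (\ref{eq:N}), the fact that $M$ is a sublattice of $\Z^n$ and, in Section~\ref{ss:nocubic}, the inequality $r<n$.
\end{proof}

\end{document}
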